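# Lorentzian fixed points of foliated gravity-matter systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalization group flow of gravity minimally coupled to scalar, vector and Dirac fields on an arbitrary foliated background. A covariant Wick rotation of this flow calls for a regulator which is Lorentz invariant, ultraviolet finite and free of complex poles. We prove that no mass-independent regulator has these properties for all masses, and we construct regulators which have them on any bounded range of masses. For these, the Einstein-Hilbert beta functions agree in Euclidean and Lorentzian signature. We then classify the fixed points analytically, leaving the regulator profile unspecified. The standard model has a non-Gaussian fixed point with two real, positive critical exponents for every admissible profile and throughout a one-parameter family of background splits. For one split we solve the Lorentzian flow globally. Its fixed point exists for every profile if $N_S+2N_D-4N_V\le12$, and for none if this number is at least $16$.

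## 1 Introduction

Asymptotic Safety [1] proposes that a non-Gaussian fixed point (NGFP) of the renormalization group (RG) governs gravity at short distances. Most of the evidence comes from the functional renormalization group equation (FRGE) [2] in Euclidean signature. It covers many gravity-matter models [3–5], as reviewed in [6]. Passing to Lorentzian signature requires a time direction, which the Arnowitt-Deser-Misner (ADM) decomposition supplies. The FRGE for ADM fields was set up in [7].

Biemans, Platania and Saueressig [8] applied this equation to gravity coupled to $N_S$ scalars, $N_V$ vectors and $N_D$ Dirac fields. They showed that matter enters the Einstein-Hilbert truncation through two parameters $d_g,d_\lambda$ and mapped the fixed points in this plane. They found an NGFP with real critical exponents for the standard model (SM), and an NGFP for any number of scalars. Their classification is numerical and Euclidean, and it uses one regulator profile and one class of backgrounds.

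Later work changed the background [9] and derived bounds on scalars and vectors from the graviton two-point function [10]. For pure gravity, Saueressig and Wang [11] continued the flow to Lorentzian signature with a spatial regulator, which breaks Lorentz invariance. Wang and Saueressig [12] removed a second source of Lorentz violation, the linear split of the ADM fields, and computed a covariant Euclidean flow; see also [13].

The regulator has remained an obstacle. Both [11] and [14] report that no choice is known which is at once Lorentz invariant, finite and analytic. Covariant Lorentzian computations therefore mostly use a mass term, which needs subtractions [14, 15] or further derivatives of the flow [16]. A different proposal uses the Lorentzian heat kernel [17].

The present work makes two advances.

- We determine when the three requirements on the regulator are compatible. This yields a finite, Lorentz-invariant gravity-matter flow in Lorentzian signature on any foliated background (Theorems 1 and 2).
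- We replace the numerical classification of fixed points by proofs valid for all admissible profiles (Theorems 3–5). Regulator dependence is usually tested by scanning families of profiles [18]. Such scans do not suffice here, since the analytic profiles differ strongly from the customary ones.

Several ingredients are taken from earlier work. The nonlinear ADM split is that of [12], deformed so as to include Falls' condition that the cosmological constant drop out of the Hessian [19]. At the two ends of this family, the Euclidean beta functions reduce to the Type II flow of [4] and, at one loop, to the flow of [19]. Rational regulators were introduced for analytic continuation in [20], and [14] notes that their analyticity depends on their coefficients.

Sect. 2 sets up the split and the regulators, and Sect. 3 derives the beta functions in both signatures. The fixed points are analyzed in Sect. 4, and Sect. 5 summarizes. The proofs are collected in Apps. A and B.

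## 2 Flow equations on foliated spacetimes

### 2.1 ADM fields and background split

In $3+1$ dimensions we write

$$ds^2=\epsilon N^2d\tau^2+\sigma_{ij}(dy^i+N^id\tau)(dy^j+N^jd\tau),\qquad \epsilon\in\Omega\equiv\mathbb C\setminus(-\infty,0].\tag{2.1}$$

Euclidean signature is $\epsilon=1$, and Lorentzian signature is the limit $\epsilon\to-1+i0$ [11, 21]. We give formulas for $\epsilon=1$. The general case follows by multiplying the full and background lapse by $\sqrt\epsilon$.

Let $\bar N,\bar N^i,\bar\sigma_{ij}$ be an arbitrary background, with orthonormal frame $e^0=\bar Nd\tau$, $e^a=\bar e^a_i(dy^i+\bar N^id\tau)$. In terms of $S^a\equiv\bar e^a_i(N^i-\bar N^i)/\bar N$, the full metric has frame components

$$g_{00}=N^2/\bar N^2+\sigma_{ab}S^aS^b,\qquad g_{0a}=\sigma_{ab}S^b,\qquad g_{ab}=\sigma_{ab}.\tag{2.2}$$

We define the fluctuations $h_{ab},h_{0a},h_{00}$ of spatial metric, shift and lapse by

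$$\sigma_{ab}=(1+Q)\delta_{ab}+h_{ab},\qquad \sigma_{ab}S^b=h_{0a},\qquad N^2/\bar N^2=1+Q+h_{00}-\sigma_{ab}S^aS^b,\tag{2.3}$$

where

$$Q\equiv\tfrac14(1-\omega)\langle h,h\rangle,\qquad \langle h,h\rangle\equiv\tfrac12h_{\mu\nu}h^{\mu\nu}-\tfrac14(h^\mu{}_\mu)^2,\qquad 0\le\omega\le1 .\tag{2.4}$$

Then $g_{\mu\nu}=(1+Q)\bar g_{\mu\nu}+h_{\mu\nu}$, which is covariant. For $\omega=1$ this is the split of [12]. The quadratic term of $\sqrt g$ is $-\frac\omega2\sqrt{\bar g}\,\langle h,h\rangle$, so $\omega=0$ realizes the condition of [19].

The linear split used in [8] instead leaves a term $\frac14h_{00}^2+h_{0a}h_{0a}$ in $g_{00}$. This term singles out the normal direction in the off-shell Hessian.

### 2.2 Regulators admitting a Wick rotation

With $t=\ln k$, the FRGE reads

$$\partial_t\Gamma_k=\tfrac12{\rm STr}\big[(\Gamma^{(2)}_k+\mathcal R_k)^{-1}\partial_t\mathcal R_k\big].\tag{2.5}$$

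All kinetic operators below are proportional to $\mathcal D+wk^2$. Here $\mathcal D=-\bar\nabla^2+E$, the endomorphism $E$ is linear in the curvature, and $w$ is a dimensionless squared mass. We use the Lorentz-invariant Type II rule [4]

$$\mathcal D\mapsto k^2P(\mathcal D/k^2),\qquad P(z)\equiv z+r(z).$$

A Lipschitz profile $r\ge0$ is called *admissible* if

$$r_0\equiv r(0)>0,\qquad -1\le r'\le0,\qquad \lim_{z\to\infty}z^2r(z)=0 .\tag{2.6}$$

The last condition is the finiteness criterion of [14]. The Litim profile $(1-z)\theta(1-z)$ and the exponential profile $z/(e^z-1)$ are admissible.

Following [14], we call $r$ *analytic at* $w$ if the propagator $G_w(z)=1/(P(z)+w)$ extends holomorphically to $\Omega$.

**Theorem 1.**

*(a) No admissible profile is analytic at every $w\ge0$. Moreover, for an admissible profile no $G_w$ has a Källén-Lehmann representation with positive spectral measure.*

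*(b) For $L\ge35$ the profile*

$$r_L(z)=\prod_{j=1}^3\Big(1+\frac z{jL}\Big)^{-1}\tag{2.7}$$

*is admissible. For $-1<w\le L/2$ all zeros of $P+w$ are real, negative and simple, so $r_L$ is analytic at these $w$.*

For massless fields no large parameter is needed. A convenient admissible profile is

$$r(z)=\frac{180}{(z+4)(z+7)(z+11)},\qquad P(z)=\frac{(z+1)(z+2)(z+9)(z+10)}{(z+4)(z+7)(z+11)} .\tag{2.8}$$

The factorization follows from $X(X+28)+180=(X+10)(X+18)$ with $X=z^2+11z$. The propagator has additional real poles, some with negative residue. By part (a), this loss of positivity at finite $k$ cannot be avoided.

The first statement in (a) depends on the profile being independent of the mass. Suppose $1/\Gamma^{(2)}(z)$ has a positive spectral representation, so that $\Gamma^{(2)}$ maps $\Omega$ into itself. The spectrally adjusted regulator [22] $r(\Gamma^{(2)}(z))$, with $r$ from (2.8) and $k=1$, then gives the propagator $G_0(\Gamma^{(2)}(z))$, which is holomorphic on $\Omega$. Thus all masses can be covered, but only by a regulator that depends on the two-point function, as anticipated in [14].

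## 3 RG flows on a general foliated background

### 3.1 The Einstein-Hilbert ansatz and its Hessian

As in [8], we work in the background-field approximation and take

$$\Gamma_k^{\rm grav}=\frac1{16\pi G_k}\int d\tau\, d^3y\,N\sqrt\sigma\,\big[K_{ij}K^{ij}-K^2-{}^{(3)}R+2\Lambda_k\big].\tag{3.1}$$

Matter is massless and minimally coupled, with the vectors in Feynman gauge. The gravitational gauge-fixing term is

$$\frac1{32\pi G_k}\int\sqrt{\bar g}\,F_\mu F^\mu,\qquad F_\mu=\bar\nabla^\nu h_{\mu\nu}-\tfrac12\bar\nabla_\mu h^\nu{}_\nu .$$

On flat space this is the gauge of [8].

For $\omega=1$ the quadratic action has the standard form [2, 4]

$$\frac1{32\pi G_k}\int\sqrt{\bar g}\,\big\langle h,(-\bar\nabla^2+E_0-2\Lambda_k)h\big\rangle,\qquad {\rm tr}\,E_0=6\bar R .\tag{3.2}$$

The term $Q\bar g_{\mu\nu}$ enters through the first variation of (3.1) and adds $(16\pi G_k)^{-1}\int\sqrt{\bar g}\,(4\Lambda_k-\bar R)Q$. Hence all ten ADM fluctuations have

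$$E=E_0-\tfrac12(1-\omega)\bar R,\qquad w=-2\omega\lambda .\tag{3.3}$$

Here and below $\lambda=\Lambda_k/k^2$, $g=G_kk^2$ and $\eta=\partial_t\ln G_k$.

All other fields have $w=0$. The gravitational ghosts have $E=-\bar R^\mu{}_\nu$, the vectors $E=\bar R^\mu{}_\nu$, and the squared Dirac operator $E=\bar R/4$. Table 1 lists the resulting weights relative to a real scalar.

| field | ${\rm tr}\,1$ | ${\rm tr}(\bar R-6E)/\bar R$ |
|---|---|---|
| ADM fluctuations | $10$ | $4-30\omega$ |
| gravitational ghosts | $-8$ | $-20$ |
| scalar | $1$ | $1$ |
| vector with its ghosts | $2$ | $-4$ |
| Dirac field | $-4$ | $2$ |

*Table 1. Heat-kernel weights, including statistics.*

Matter therefore enters through

$$d_g=N_S+2N_D-4N_V,\qquad d_\lambda=N_S+2N_V-4N_D .\tag{3.4}$$

The expression for $d_g$ differs from that in [8] because we use the Type II rule, as advocated for fermions in [23].

### 3.2 Operator traces and the change of signature

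Every trace in (2.5) has the form ${\rm Tr}\,W(\mathcal D/k^2)$ with

$$W(z)=\frac{2r-2zr'-\eta r}{P+w},$$

where the $\eta$-term is present only for the ADM fluctuations. In Euclidean signature the heat-kernel expansion gives [4]

$${\rm Tr}\,W=\frac1{16\pi^2}\int\sqrt{\bar g}\,\Big[k^4\,{\rm tr}1\int_0^\infty\! zW\,dz+k^2\,{\rm tr}\big(\tfrac16\bar R-E\big)\int_0^\infty\! W\,dz+\dots\Big].\tag{3.5}$$

Only $\bar R$ appears at second order in derivatives. The extrinsic and intrinsic curvature terms in (3.1) thus run with the same $G_k$ on every background.

For $n=1,2$ and $w>-r_0$ define

$$\Phi_n(w)=\int_0^\infty\! dz\,z^{n-1}\frac{r-zr'}{P+w},\qquad \tilde\Phi_n(w)=\int_0^\infty\! dz\,z^{n-1}\frac{r}{P+w},\qquad \phi_n\equiv\Phi_n(0).\tag{3.6}$$

Comparing (3.5) with the $t$-derivative of (3.1) yields

$$\beta_g=(2+\eta)g,\qquad \beta_\lambda=(\eta-2)\lambda+\frac g{2\pi}\Big(A_1-\frac\eta2A_2\Big),\qquad \eta=-\frac{2gB_1}{12\pi-gB_2}.\tag{3.7}$$

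With $c\equiv30\omega-4$, the coefficients are

$$\begin{aligned}A_1&=10\,\Phi_2(w)+(d_\lambda-8)\phi_2,& A_2&=10\,\tilde\Phi_2(w),\\ B_1&=c\,\Phi_1(w)+(20-d_g)\phi_1,& B_2&=c\,\tilde\Phi_1(w).\end{aligned}\tag{3.8}$$

**Theorem 2.** *Let $r$ be admissible and rational, and let the poles of $r$ and the zeros of $P$ and $P+w$ be real and negative. On any background (2.1), the loop integrals at each order of the derivative expansion converge absolutely for all $\epsilon\in\Omega$. They reproduce (3.5) with $\epsilon$-independent coefficients. In particular, (3.7) are also the Lorentzian beta functions.*

For $r_L$ the theorem applies whenever $-1<-2\omega\lambda\le L/2$. For $\omega=0$ it applies at all $\lambda$, and also to the profile (2.8).

In these cases $W$ is a finite sum of simple poles decaying as $z^{-4}$. The Lorentzian trace is then a Pauli-Villars combination of ordinary Feynman propagators and needs no subtraction.

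## 4 Fixed points of the RG flow

### 4.1 The fixed point equation and pure gravity

Set $x=-2\lambda$, so that $w=\omega x$. Write $A=A_1+A_2$ and $B=B_1+B_2$, regarded as functions of $x$. An NGFP has $g_*>0$ and $\eta_*=-2$. By (3.7) this amounts to

$$H(x_*)=0,\qquad g_*=\frac{12\pi}{B(x_*)}>0,\qquad\text{where}\quad H\equiv xB+3A .\tag{4.1}$$

The critical exponents are minus the eigenvalues of the stability matrix. App. B.1 shows that they are the roots of

$$\chi(\theta)=(\theta-p)(\theta-q)-\theta B'C,\tag{4.2}$$

where all quantities are evaluated at $x_*$ and

$$p=\frac{2B}{B_1},\qquad q=\frac{4H'}B,\qquad C=\frac{12A_2-2x(B_1-B_2)}{B_1B}.$$

Pure gravity with $\omega=1$ and the Litim profile provides a check. There (4.1) reduces to $20x^2+47x+8=0$. This gives $(g_*,\lambda_*)=(0.556,0.092)$ and $\theta=2.42\pm1.27i$, the Type II values of [4].

### 4.2 Gravity-matter systems

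We first treat fermion-dominated matter, for the whole family of splits.

**Theorem 3.** *Let $r$ be any admissible profile and $0\le\omega\le1$. If $d_g\le12$ and $d_\lambda\le-8$, there is exactly one NGFP with $\lambda_*\le0$. If*

$$d_g\le6,\qquad d_\lambda\le-55,\tag{4.3}$$

*then both of its critical exponents are real and positive.*

The SM has $(d_g,d_\lambda)=(1,-62)$. It satisfies (4.3), as do its three extensions by dark matter, right-handed neutrinos and an axion considered in [8].

For splits closer to $\omega=1$, the fixed points can be counted throughout the $d_g$-$d_\lambda$ plane.

**Theorem 4.** *Let $r$ be any admissible profile and $\frac25\le\omega\le1$. The number of solutions of (4.1) with $w>-r_0$ is given by Table 2. The thresholds $d_-(d_g)\le d_+(d_g)<8$ are defined in (B.8).*

| $d_g$ | $d_\lambda$ | number of NGFPs |
|---|---|---|
| $d_g\le12$ | any | exactly one |
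| $12<d_g<20$ | any | between one and three |
| $d_g\ge20$ | $d_\lambda>d_+$ | exactly one |
| $d_g\ge20$ | $d_-<d_\lambda<d_+$ | exactly two |
| $d_g\ge20$ | $d_\lambda<d_-$ | none |

*Table 2. Fixed point count. For each $d_g>20$ there is one value of $d_\lambda$ at which a solution has $B_1=0$ and lies on the singular line of $\eta$.*

For these splits the SM fixed point is therefore unique. An NGFP also exists for any number of scalars, $d_g=d_\lambda=N_S$, whatever the profile. Theorem 4 makes no statement about stability.

To transfer the fixed points to Lorentzian signature, they must lie in the range covered by Theorem 2. For $r_L$ this is automatic if $\lambda_*\ge0$. App. B.5 shows that it holds for all NGFPs with $d_g<12$ once $L$ is large enough. This gives our main result.

**Corollary.** *For every $\omega\in[0,1]$ and every matter sector obeying (4.3), including the SM, there is a finite and Lorentz-invariant regulator whose Lorentzian flow has a UV-attractive NGFP with real critical exponents.*

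### 4.3 A globally defined Lorentzian flow

For $\omega>0$, the squared mass $w$ takes every positive value as $\lambda$ varies. By Theorem 1(a), no admissible profile is then analytic for all couplings. The split $\omega=0$ is the only member of the family which escapes this obstruction.

At $\omega=0$ the coefficients (3.8) are constants. One has $B_1=(16-d_g)\phi_1$, $B_2=-4\tilde\Phi_1(0)$ and $B=\kappa$, where

$$\kappa\equiv(16-d_g-4\rho)\,\phi_1,\qquad \rho\equiv\tilde\Phi_1(0)/\phi_1\in(0,1).\tag{4.4}$$

**Theorem 5.** *For $\omega=0$ an NGFP exists if and only if $d_g<16-4\rho$. It is unique, with*

$$g_*=\frac{12\pi}\kappa,\qquad\lambda_*=\frac{3\,[(d_\lambda+2)\phi_2+10\tilde\Phi_2(0)]}{2\kappa},\qquad\theta_1=4,\qquad\theta_2=2-\frac{8\rho}{16-d_g}.\tag{4.5}$$

*It attracts the whole half-plane $g>0$ as $k\to\infty$. Every trajectory with $0<g<g_*$ extends to $k=0$ with finite $G_0>0$ and finite $\Lambda_0$, and every real $\Lambda_0$ occurs.*

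*Proof.* Since $H=\kappa x+3A$ and $B'=0$, the existence criterion and (4.5) follow from (4.1) and (4.2). Since $B_2<0$, the anomalous dimension is regular for all $g>0$. The variable $\gamma=12\pi/g$ obeys $\partial_t\gamma=-2\gamma(\gamma-\kappa)/(\gamma-B_2)$, which integrates to

$$\gamma^{B_2}\,|\gamma-\kappa|^{B_1}={\rm const}\cdot k^{-2\kappa}.$$

Thus $\gamma\to\kappa$ as $k\to\infty$. For $\gamma>\kappa$, the product $\gamma k^2=12\pi/G_k$ has a finite positive limit as $k\to0$.

The remaining equation is

$$\partial_t(\Lambda_k/G_k)=\frac{k^4}{2\pi}\Big(A_1-\frac\eta2A_2\Big).$$

As $k\to\infty$ one has $\eta\to-2$, so $\lambda/g\to A/8\pi=\lambda_*/g_*$. For $g<g_*$ one has $-2<\eta<0$, so the right-hand side is integrable down to $k=0$. The ratio $\Lambda_0/G_0$ is the free integration constant. ∎

In particular, trajectories with $\Lambda_0>0$ do not terminate, unlike those in [8]. Dropping the $\eta$-term in $W$ amounts to setting $\rho=0$ and recovers the one-loop criterion of [19].

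For the profile (2.8), App. A.2 gives $\rho=0.680$. The Lorentzian NGFP therefore exists precisely when the integer $N_S+2N_D-4N_V$ is at most $13$. Table 3 evaluates (4.5) for the models listed in [8].

| model | $(N_S,N_D,N_V)$ | $d_g$ | $d_\lambda$ | $g_*$ | $\lambda_*$ | $\theta_2$ |
|---|---|---|---|---|---|---|
| pure gravity | $(0,0,0)$ | $0$ | $0$ | $2.09$ | $1.84$ | $1.66$ |
| SM | $(4,\frac{45}2,12)$ | $1$ | $-62$ | $2.26$ | $-16.6$ | $1.64$ |
| SM, dark matter (dm) | $(5,\frac{45}2,12)$ | $2$ | $-61$ | $2.46$ | $-17.8$ | $1.61$ |
| SM, $3\nu$ | $(4,24,12)$ | $4$ | $-68$ | $3.00$ | $-24.4$ | $1.55$ |
| SM, $3\nu$, dm, axion | $(6,24,12)$ | $6$ | $-66$ | $3.82$ | $-30.0$ | $1.46$ |
| MSSM | $(49,\frac{61}2,12)$ | $62$ | $-49$ | none | | |
| SU(5) | $(124,24,24)$ | $76$ | $76$ | none | | |
| SO(10) | $(97,24,45)$ | $-35$ | $91$ | $0.58$ | $7.45$ | $1.89$ |

*Table 3. Lorentzian fixed points for $\omega=0$ and the profile (2.8). All have $\theta_1=4$.*

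## 5 Summary and outlook

We have constructed a finite, Lorentz-invariant gravity-matter flow whose beta functions are unchanged by the Wick rotation of the lapse on any foliated background. A mass-independent regulator with the required analyticity exists on every bounded range of masses, but not for all masses at once.

The two main findings of [8] behave differently under a change of scheme. The SM fixed point and its real, positive exponents persist for every admissible profile and every split in our family, and they carry over to Lorentzian signature. The fixed point with many scalars exists for all profiles when $\omega\ge\frac25$, but for none when $\omega=0$ and $N_S\ge16$. Its existence is therefore not a scheme-independent prediction of the truncation.

These results concern the Einstein-Hilbert truncation in the background-field approximation, with harmonic gauge and free matter. The derivative expansion does not capture the dependence on the quantum state, and we make no claim about unitarity. A natural next step is to use the profiles (2.7) and (2.8) in the fluctuation computations of [10–12].

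## A Analytic properties of the regulators

### A.1 Proof of Theorem 1(a)

Suppose that $G_w$ is holomorphic on $\Omega$ for all $w\ge0$. Then $P=1/G_0$ is meromorphic on $\Omega$, and $G_w=1/(P+w)$ there by the identity theorem. Hence $P$ omits $(-\infty,0]$. A meromorphic function takes all large values near a pole, so $P$ has no poles and maps $\Omega$ into $\Omega$.

The same conclusion holds if one $G_w$ has a positive spectral representation. In that case ${\rm Im}\,P$ has the sign of ${\rm Im}\,z$ off the real axis, and $P>0$ for $z>0$.

Now $F(\zeta)=\sqrt{P(\zeta^2)}$ maps the right half-plane into itself. The positive harmonic function ${\rm Re}\,F$ has a Poisson-Herglotz representation. For real $\zeta>0$ it reads

$$F(\zeta)=\alpha\zeta+\int_{\mathbb R}\frac{\zeta\,d\nu(s)}{\zeta^2+s^2},\qquad\nu\ge0,\qquad\int\frac{d\nu(s)}{1+s^2}<\infty .$$

Since $P(z)/z\to1$, dominated convergence gives $\alpha=1$. Therefore

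$$r(\zeta^2)=(F+\zeta)(F-\zeta)\ \ge\ 2\int\frac{\zeta^2\,d\nu(s)}{\zeta^2+s^2}.$$

The right-hand side increases to $2\nu(\mathbb R)$ as $\zeta\to\infty$. Thus $r\to0$ forces $\nu=0$ and $r\equiv0$, contradicting $r_0>0$. ∎

This argument is a half-plane form of the boundary rigidity of Burns and Krantz [24].

### A.2 Proof of Theorem 1(b) and threshold constants

One has $-11/(6L)\le r_L'\le0$ and $r_L=O(z^{-3})$, so $r_L$ is admissible. With $z=L\xi$, the zeros of $P+w$ are those of the quartic

$$T(\xi)=(\xi+w/L)(\xi+1)(\xi+2)(\xi+3)+6/L .$$

For $w>-1$ it is positive at $\xi=0,-1,-2,-3$. For $w\le L/2$ and $L\ge35$,

$$T(-\tfrac34)\le-\tfrac{45}{256}+\tfrac6L<0,\qquad T(-\tfrac52)\le-\tfrac34+\tfrac6L<0 .$$

Hence $T$ has two distinct zeros in $(-1,0)$ and two in $(-3,-2)$. ∎

For the profile (2.8), partial fractions give

$$\frac{r-zr'}P=1-\frac{zP'}P=\sum_{j=1,2,9,10}\frac j{z+j}-\sum_{j=4,7,11}\frac j{z+j},$$

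$$\frac rP=\frac52\Big(\frac1{z+1}-\frac1{z+10}\Big)-\frac{45}{14}\Big(\frac1{z+2}-\frac1{z+9}\Big).$$

Integrating these expressions yields

$$\begin{aligned}
\phi_1&=6\ln2+7\ln7+11\ln11-9\ln9-10\ln10\simeq1.3562,\\
\phi_2&=81\ln9+100\ln10-28\ln2-49\ln7-121\ln11\simeq3.3307,\\
\tilde\Phi_1(0)&=\tfrac52\ln10-\tfrac{45}{14}\ln\tfrac92\simeq0.9219,\\
\tilde\Phi_2(0)&=\tfrac{45}{14}(9\ln9-2\ln2)-25\ln10\simeq1.5420 .
\end{aligned}$$

### A.3 Proof of Theorem 2

Set $k=1$. Each $\mathcal D$ has the scalar principal symbol

$$z(p)=\frac{(p_\tau-\bar N^ip_i)^2}{\epsilon\bar N^2}+\bar\sigma^{ij}p_ip_j .$$

Consider the term of $W(\mathcal D)$ at coincident points with $m$ background derivatives. By the symbol expansion of the resolvent [25], it is a finite sum of integrals

$$\int d^4p\;p^\alpha\,W^{(j)}(z(p)),\qquad|\alpha|=2j-m .\tag{A.1}$$

Their coefficients are local in the background fields and holomorphic in $\epsilon\in\Omega$.

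For real $p$, the symbol $z(p)$ lies in the convex sector spanned by $1$ and $1/\epsilon$. This sector avoids the negative axis, where all poles of $W$ lie. An admissible rational profile is $O(z^{-3})$. Locally uniformly in $\epsilon$, we therefore have

$$|z(p)|\ge{\rm const}\cdot|p|^2,\qquad |W^{(j)}(z)|\le{\rm const}\cdot(1+|z|)^{-4-j}.$$

Hence (A.1) converges absolutely and is holomorphic on $\Omega$.

For $\epsilon>0$ the metric is Riemannian, so the sum equals the corresponding heat-kernel term in (3.5). That term is also holomorphic in $\epsilon$, and the identity theorem extends the equality to $\Omega$.

Both sides of the projected flow then depend on $\epsilon$ only through $\sqrt{\bar g}$ and $\sqrt{\bar g}\bar R$. These have finite limits as $\epsilon\to-1+i0$, and comparing their coefficients gives (3.7). ∎

## B Analysis of the fixed point equation

### B.1 The stability matrix

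Let $\gamma=12\pi/g$ and $e=1+\eta/2=(\gamma-B)/(\gamma-B_2)$. The flow (3.7) becomes

$$\partial_t\gamma=-2e\gamma,\qquad\partial_tx=(2e-4)x-\frac{12}\gamma(A-eA_2).$$

Use $\delta=\gamma-B(x)$ and $\hat x=x-x_*$ as coordinates. To first order $e=\delta/B_1$, and $12A/B^2=-4x/B$ at the fixed point. The linearized flow is therefore

$$\partial_t\hat x=C\delta-q\hat x,\qquad\partial_t\delta=-p\delta-B'\,\partial_t\hat x .$$

Its matrix has determinant $pq$ and trace $-(p+q+B'C)$, which gives (4.2).

### B.2 Inequalities valid for all profiles

Introduce the finite positive measure $d\mu=(2r-zr')\,dz$ and

$$\Psi_n(w)\equiv\Phi_n(w)+\tilde\Phi_n(w)=\int d\mu\,\frac{z^{n-1}}{P+w}.$$

All threshold functions decrease with $w$. Since $r'\le0$ and $r$ is not constant, $\tilde\Phi_1<\Phi_1$. Integrating by parts and using $zP'\le z\le P$ gives

$$\phi_2-\tilde\Phi_2(0)=\int dz\;r\,\Big(\frac{z^2}P\Big)'\ \ge\ \int dz\,\frac{zr}P=\tilde\Phi_2(0).$$

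For $w\ge0$ it follows that

$$\Psi_1(w)<2\phi_1,\qquad\tilde\Phi_2(w)\le\tfrac12\phi_2,\qquad\Psi_2(w)\le\tfrac32\phi_2 .\tag{B.1}$$

The inequality $w/(P+w)^2\le1/(4P)$ also gives

$$w\,|\Psi_n'(w)|\le\tfrac14\Psi_n(0).\tag{B.2}$$

In terms of $d\mu$, the function in (4.1) is

$$H(x)=(20-d_g)\phi_1x+3(d_\lambda-8)\phi_2+\int d\mu\,\frac{cx+30z}{P+\omega x}.\tag{B.3}$$

Define $f(z)=cr-4z=30\omega r-4P$ and $J_n(w)=\int d\mu\,f/(P+w)^n$. Then

$$H'=(20-d_g)\phi_1+J_2(w),\qquad H''=-2\omega J_3(w).\tag{B.4}$$

We have $f\ge-4P$ and $c\ge-4$. For all $x\ge0$ and all $\omega$, this implies

$$H'\ge\kappa,\qquad B\ge\kappa,\qquad\text{where}\quad\kappa=(20-d_g)\phi_1-4\Psi_1(0)>(12-d_g)\phi_1 .\tag{B.5}$$

### B.3 Proof of Theorem 3

For $x\ge0$, (B.1) gives $A\le(d_\lambda+7)\phi_2<0$, so $H(0)<0$. By (B.5), $H$ has exactly one zero $x_*>0$, and $B>0$ there. This proves the first statement.

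We also have $B_1>0$. This is immediate for $c\ge0$, and follows from $B_1>B$ for $c<0$. Thus $\chi(0)=pq>0$. To obtain two positive real roots, it suffices to find $\theta_0>0$ with $\chi(\theta_0)\le0$.

Define

$$u=\frac{xB'}B,\qquad v=\frac{4xA'}A,\qquad s=-\frac{2A_2}A .$$

Using $xB=-3A$, one finds $q=4+4u-v$ and $B'C=u(sp+p-4)$. Substituting into (4.2) gives

$$\chi(\theta)=(\theta-p)(\theta-4+v)+up\,[\,4-(1+s)\theta\,].\tag{B.6}$$

Under (4.3) we have $-A\ge48\phi_2$ and $20-d_g\ge14$. Eqs. (B.1) and (B.2) then give $0\le s\le\frac5{24}$ and $0\le v\le\frac5{16}$.

*Case $c\ge0$.* Here $u\le0$. Moreover $B_2\le c\Phi_1\le26\phi_1$ and $B_1\ge c\Phi_1+14\phi_1$. Hence $B_2/B_1\le\frac{26}{40}$ and $p\le\frac{33}{10}$. This gives $(1+s)p\le\frac{957}{240}<4$, so $\chi(p)\le0$.

*Case $c<0$.* Here $0<p<2$. Eqs. (B.1), (B.2) and (B.5) give $0\le xB'\le2\phi_1$ and $B>6\phi_1$, so $0\le u<\frac13$. Therefore

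$$\chi(3)=(3-p)(v-1)+up(1-3s)\le-\tfrac{11}{16}+\tfrac23<0 .\qquad∎$$

### B.4 Proof of Theorem 4

Now $c>0$, so $f$ decreases strictly and has a single zero $z_0>0$. For any positive measure $d\nu$ and any nonincreasing function $m$,

$$\int f\,m\,d\nu\ \ge\ m(z_0)\int f\,d\nu ,\tag{B.7}$$

because $f\,(m-m(z_0))\ge0$ pointwise.

*Step 1: $J_3(0)>0$.* Split $d\mu=(r-zr')dz+r\,dz$ and set $\xi=r/P$. Then $d\xi=-(r-zr')dz/P^2$ and $f/P=30\omega\xi-4$. The first part of the measure contributes

$$\int_0^1(30\omega\xi-4)\,d\xi=15\omega-4 .$$

Using $r\le r-zr'$, the second part satisfies

$$\int dz\,\frac{rf}{P^3}>-4\int dz\,\frac{rz}{P^3}\ge-4\int_0^1(1-\xi)\,d\xi=-2 .$$

Hence $J_3(0)>15\omega-6\ge0$.

*Step 2: the shape of $H'$.* For $w_1<w_2$, the function $m=[(P+w_2)/(P+w_1)]^3$ is positive and nonincreasing in $z$. By (B.7), $J_3(w_2)>0$ implies $J_3(w_1)>0$. So $J_3$ is positive exactly on an interval $(-r_0,w_c)$ with $0<w_c\le\infty$.

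The function $J_3$ is real-analytic, so its zeros are isolated. By (B.4), $H'$ decreases strictly for $w<w_c$ and increases strictly afterwards. Since $J_2\to0$ at infinity, $J_2<0$ for $w\ge w_c$.

*Step 3: $H\to-\infty$ as $w\downarrow-r_0$.* By Step 1 we can choose $z_1\in(0,z_0)$ with $\int_{z_1}^\infty d\mu\,f/P^3\ge0$. By (B.7), the range $z\ge z_1$ then contributes nonnegatively to $J_3(w)$ for all $w<0$.

On $[0,z_1]$ we have $f\,d\mu\ge{\rm const}\cdot dz$ and $P\le z+r_0$. Therefore $J_3(w)\ge{\rm const}\cdot(w+r_0)^{-2}$ near $-r_0$, with a positive constant. Integrating (B.4) twice gives $H'\to+\infty$ and $H\to-\infty$.

*Step 4: $d_g<20$.* Here $B>0$ everywhere, and (B.3) shows that $H\to+\infty$ as $x\to\infty$. By Step 3, $H$ has at least one zero. By Step 2, $H'$ has at most two zeros, so $H$ has at most three.

If $d_g\le12$, then $H'\ge\kappa>0$ for $x\ge0$ by (B.5). Step 2 gives $H'(x)>H'(0)$ for $x<0$. The zero is then unique.

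*Step 5: $d_g\ge20$.* The function $\Psi_1$ decreases from $+\infty$ to $0$. Thus $B>0$ exactly on an interval $I=(-r_0/\omega,x_1)$, with $x_1=\infty$ when $d_g=20$. By Step 2, $H'$ changes sign at most once. On $I$, the function $H$ therefore rises from $-\infty$ and then possibly falls.

Write $H=H_0+3\phi_2d_\lambda$, where neither $H_0$ nor $I$ depends on $d_\lambda$. The last three rows of Table 2 follow with

$$d_-=-\frac{\sup_IH_0}{3\phi_2},\qquad d_+=-\frac{H_0(x_1)}{3\phi_2}.\tag{B.8}$$

Finally, $H_0(x_1)+24\phi_2$ equals $30\Psi_2(\omega x_1)$ for $d_g>20$, and $(c/\omega)\int d\mu$ for $d_g=20$. Both are positive, so $d_+<8$. ∎

### B.5 Location of the fixed point for the profiles $r_L$

Let $d_g<12$ and $x_*>0$. Eqs. (4.1) and (B.5) give

$$x_*=-\frac{3A}B\le\frac{3(8-d_\lambda)}{12-d_g}\,\frac{\phi_2}{\phi_1}.$$

For $r_L$ we have $\phi_2\le2\int r_L\,dz=O(L)$. On $[0,L]$ we have $r_L\ge\frac14$ and $P\le z+1$, so $\phi_1\ge\frac14\ln(1+L)$. Hence $x_*=O(L/\ln L)$, and $w_*<L/2$ for large $L$. Theorem 2 then applies in a neighborhood of the fixed point, and Theorem 3 yields the Corollary. ∎

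Because the gain is only logarithmic, this estimate requires a very large $L$ when $\omega$ is of order one. For $\omega=0$ it is not needed.

## References

[1] S. Weinberg, in *General Relativity: An Einstein Centenary Survey*, Cambridge University Press (1979).

[2] C. Wetterich, Phys. Lett. B 301 (1993) 90; M. Reuter, hep-th/9605030.

[3] R. Percacci and D. Perini, hep-th/0207033.

[4] A. Codello, R. Percacci and C. Rahmede, arXiv:0805.2909.

[5] P. Donà, A. Eichhorn and R. Percacci, arXiv:1311.2898.

[6] A. Eichhorn, arXiv:2606.21522.

[7] E. Manrique, S. Rechenberger and F. Saueressig, arXiv:1102.5012; S. Rechenberger and F. Saueressig, arXiv:1212.5114.

[8] J. Biemans, A. Platania and F. Saueressig, *Renormalization group fixed points of foliated gravity-matter systems*, JHEP 05 (2017) 093, arXiv:1702.06539.

[9] W. B. Houthoff, A. Kurov and F. Saueressig, arXiv:1705.01848.

[10] G. Korver, F. Saueressig and J. Wang, *Global flows of foliated gravity-matter systems*, arXiv:2402.01260.

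[11] F. Saueressig and J. Wang, *Foliated asymptotically safe gravity: Lorentzian signature fluctuations from the Wick rotation*, arXiv:2501.03752.

[12] J. Wang and F. Saueressig, *Restoring Lorentz symmetry in foliated asymptotically safe quantum gravity*, arXiv:2612.16537.

[13] B. Knorr, arXiv:1810.07971.

[14] J. Braun et al., *Renormalised spectral flows*, arXiv:2206.10232.

[15] J. Fehre, D. F. Litim, J. M. Pawlowski and M. Reichert, arXiv:2111.13232; E. D'Angelo, arXiv:2310.20603; G. Assant, D. F. Litim and M. Reichert, arXiv:2606.19321.

[16] S. Floerchinger, arXiv:2611.18025.

[17] R. Ferrero and T. Thiemann, *Relational Lorentzian asymptotically safe quantum gravity: showcase model* (2024).

[18] O. Lauscher and M. Reuter, hep-th/0108040.

[19] K. Falls, *Renormalisation of Newton's constant*, arXiv:1501.05331.

[20] S. Floerchinger, arXiv:1112.4374.

[21] A. Baldazzi, R. Percacci and V. Skrinjar, *Wicked metrics* (2018); R. Banerjee and M. Niedermaier, *Wick rotation in the lapse, admissible complex metrics, and foliation changing diffeomorphisms* (2024).

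[22] H. Gies, hep-th/0202207.

[23] P. Donà and R. Percacci, arXiv:1209.3649.

[24] D. M. Burns and S. G. Krantz, J. Amer. Math. Soc. 7 (1994) 661.

[25] P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem*, 2nd ed., CRC Press (1995), Ch. 1.
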